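# Parking-function formulas for chain polytopes with arbitrary bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chebikin and Postnikov expressed the volume of a generalized chain polytope of a ribbon poset as a signed sum over parking functions, assuming that the bounds on the chains increase. We remove this assumption, replace ribbons by arbitrary trees, and count lattice points as well. For ribbons with arbitrary bounds, every word still has coefficient $0$ or $\pm1$, given by an explicit rule. Conversely, up to comparability graph, disjoint unions of ribbons are the only posets with such a formula. We also extend their evaluation at $q=-1$ to trees and find the exact order of vanishing when the value is zero.

## 1. Previous results

Let $C_1,\dots,C_k$ be finite sets with union $N$, and put $n=|N|$. Write $x(A)=\sum_{p\in A}x_p$. For $d\in\mathbb R_{\ge0}^k$ let
$$Q(d)=\{x\in\mathbb R_{\ge0}^N: x(C_i)\le d_i\text{ for all }i\},\qquad V(d)=\operatorname{vol}Q(d).$$
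If the $C_i$ are the maximal chains of a poset and all $d_i=1$, this is Stanley's chain polytope, and $n!V$ counts linear extensions [S].

Chebikin and Postnikov take $|C_1|=\gamma_1=1$, and let $C_i$ consist of the last element of $C_{i-1}$ and $\gamma_i\ge1$ new elements. They prove [CP, Theorem 3.1] that **if $0<d_1\le\dots\le d_k$**, then
$$V(d)=\sum_\alpha(-1)^{\sum_{i\text{ odd}}(\alpha_i+\gamma_i)}\,\frac{d^\alpha}{\alpha!}.\tag{1}$$
Here $d^\alpha/\alpha!=\prod_i d_i^{\alpha_i}/\alpha_i!$. The sum is over weak compositions $\alpha$ of $n$ with $\alpha_1+\dots+\alpha_i\ge\gamma_1+\dots+\gamma_i$ for all $i$. These are the contents of generalized parking functions.

They also evaluate the sum enumerator $I_a(q)$ of $(a_1,\dots,a_n)$-parking functions at $q=-1$ [CP, Theorem 2.4]. The value is $0$ if $a_1$ is even. Otherwise it is, up to sign, the number of permutations with descent set $\{i:a_{i+1}\text{ odd}\}$. This evaluation goes back to Pak and Postnikov's resolutions of ribbon modules [PP].

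The strongest related results I know are the following.

* **Flow polytopes.** The Lidskii formulas [BV, MM] give volumes and lattice-point counts for nonnegative netflows. Polytopes defined by consecutive coordinate sums are flow polytopes [GHMY], so I claim no novelty for the lattice-point version of (1) with increasing bounds. For arbitrary netflows, [BV, BDV] give an alternating sum of iterated residues indexed by permutations. This applies to the tree polytopes below, but leaves the residues and their cancellations unevaluated.
* **Matching polytopes.** Liu [L] gave recurrences for the volume of the matching polytope of a forest, where all bounds are $1$. He identified the normalized volume with the dimension of a Specht module, and treated lattice points for a one-parameter family of bounds.
* **Parking on trees.** King and Yan [KY] studied parking functions on trees directed away from the root. We use their notion with vertex capacities.

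## 2. New results

### Tree systems

Let $T$ be a tree with root $o$, and let $m_v\ge0$ be an integer for each vertex $v$. The associated *tree system* has one element for each edge of $T$ and $m_v$ *private* elements for each vertex $v$. The set $C_v$ consists of the private elements of $v$ and the edges at $v$. If $T$ is a path, we call this a *path system*. The maximal chains of a ribbon poset form a path system.

Let $\operatorname{ch}(v)$ be the set of children of $v$, and let $T_v$ consist of $v$ and its descendants. Put
$$\gamma_v=m_v+|\operatorname{ch}(v)|,\qquad n_v=\gamma(T_v),\qquad \varepsilon_v=(-1)^{\operatorname{depth}(v)}.$$
Thus $n=n_o$ and $\varepsilon_o=1$. We call $\gamma_v$ the *capacity* of $v$.

A *content* is a vector $\alpha\in\mathbb Z_{\ge0}^T$ with sum $n$. It records the letter multiplicities of a word $b\in T^n$. Its sign and its *overflow set* are
$$\operatorname{sgn}\alpha=\prod_v\varepsilon_v^{\alpha_v+\gamma_v},\qquad D(\alpha)=\{v:\alpha(T_v)>n_v\}.$$
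A word is a *parking function* on $T$ if its content has empty overflow set.

For $U\subseteq T\setminus\{o\}$ define, starting at the leaves,
$$r_v^U=d_v-\sum_{u\in\operatorname{ch}(v)\cap U}r_u^U .$$
Call $U$ *admissible* if $r_v^U\ge0$ for all $v$, and put
$$\mu_d(D)=\sum_{U\supseteq D,\ U\text{ admissible}}(-1)^{|U|}.$$
This number does not depend on the $m_v$. Finally, put
$$w_v(j)=\binom{d_v+j}{j}\ \text{ if }\varepsilon_v=1,\qquad w_v(j)=\binom{d_v+|C_v|}{j}\ \text{ if }\varepsilon_v=-1 .$$

**Theorem 1 (all trees, all bounds).** *For every tree system and every real $d\ge0$,*
$$V(d)=\sum_\alpha\operatorname{sgn}(\alpha)\,\mu_d(D(\alpha))\,\frac{d^\alpha}{\alpha!}.\tag{2}$$
*For every integral $d\ge 0$,*
$$|Q(d)\cap\mathbb Z^N|=\sum_\alpha\operatorname{sgn}(\alpha)\,\mu_d(D(\alpha))\prod_v w_v(\alpha_v).\tag{3}$$
*If $d$ weakly increases away from the root, both formulas hold with $\mu_d(D)$ replaced by $1$ for $D=\varnothing$ and by $0$ otherwise.*

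Formula (1) is the last assertion for the volume of a path system rooted at an end. For paths, the coefficients can be evaluated for all $d$.

**Theorem 2 (ribbons, without cancellation).** *Let $T$ be the path $1,\dots,k$ rooted at $1$, and let $d\ge0$. For $2\le j\le k+1$, let $L(j)$ be the largest $i<j$ with*
$$d_i-d_{i+1}+\dots+(-1)^{j-1-i}d_{j-1}<0,$$
*or $0$ if there is none. Given $D\subseteq\{2,\dots,k\}$, define $G(0)=0$, $G(1)=1$, and for $2\le j\le k$*
$$G(j)=\begin{cases}G(j-1),&j\in D,\\ G(L(j)),&j\notin D.\end{cases}$$
*Then*
$$\mu_d(D)=(-1)^{k-1}\bigl(G(k)-G(L(k+1))\bigr)\in\{0,1,-1\}.$$

**Example.** Take $x_1\le d_1$, $x_1+x_2\le d_2$, $x_2+x_3\le d_3$, with $\max(d_1,d_3)<d_2<d_1+d_3$. Then $(L(2),L(3),L(4))=(0,1,0)$. Hence $\mu_d(D)=1$ except that $\mu_d(\{3\})=0$. All words occur except the rearrangements of $133$, and
$$6V=3d_1d_3^2-(d_1-d_2+d_3)^3.$$
At $d=(2,3,2)$ this is $23$, whereas (1) would give $22$. Formula (3) gives $17$ lattice points.

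### The converse

Call a homogeneous polynomial $\sum_\alpha\chi_\alpha d^\alpha/\alpha!$ *multiplicity-free* if all $\chi_\alpha\in\{0,\pm1\}$. In degree $n$, this says that $n!$ times the polynomial is a sum of terms $\pm d_{b_1}\cdots d_{b_n}$ over a set of words, with membership and sign depending only on the content. This is the form of (1). Consider two properties of a family $C_1,\dots,C_k$.

* **(A)** On a dense open subset of $\mathbb R_{>0}^k$, $V$ is locally a multiplicity-free polynomial.
* **(M)** On the cone $0<d_1<\dots<d_k$, $V$ is a single multiplicity-free polynomial.

**Theorem 3 (classification).** *Let $C_1,\dots,C_k$ be nonempty finite sets, none contained in another.*

1. *(A) holds if and only if the family is a disjoint union of path systems.*
2. *(M) holds if and only if the family is a disjoint union of tree systems in which every child has a larger index than its parent.*
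3. *For the maximal chains of a finite poset $P$, the following are equivalent: (A) holds; (M) holds for some ordering; $P$ has the comparability graph of a disjoint union of ribbons.*

### The point $q=-1$

Let $T$ be a rooted tree with capacities $\gamma_v\ge\max(1,|\operatorname{ch}(v)|)$. Give it positive integer *levels* $a_v$ that strictly increase away from the root. Let $a_v^-$ be the level of the parent of $v$, with $a_o^-=0$.

An *$a$-parking function on $T$* is a parking function $b$ together with integers $j_1,\dots,j_n$ satisfying $a_{b_i}^-<j_i\le a_{b_i}$. Let
$$I(q)=\sum q^{j_1+\dots+j_n-n},$$
summed over these objects. For a path rooted at an end, this is the sum enumerator of [CP] for the sequence containing $\gamma_v$ copies of each $a_v$.

Contract every edge whose ends have levels of equal parity, adding capacities, to obtain a tree $\bar T$. Then attach pendant edges until the number of children of each vertex of $\bar T$ equals its capacity. The result is a tree $F(T)$ with $n$ edges. We write $S^F$ for the Specht module of a tree $F$ (see Section 6).

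**Theorem 4.**

*(a) If $a_o$ is odd, then $I(-1)=(-1)^{\sum_v\gamma_v(a_v-1)}\dim S^{F(T)}\neq0$.*

*(b) Suppose $a_o$ is even. Let $E$ be the largest subtree containing $o$ in which all levels are even, and put $\nu=\gamma(E)$. Then $I$ vanishes at $-1$ to order exactly $\nu$, and*
$$\lim_{q\to-1}\frac{I(q)}{(1+q)^\nu}=(-1)^{\sum_{v\notin E}\gamma_v(a_v-1)}\binom{n}{\nu,n_{u_1},\dots,n_{u_s}}\,M\prod_{i=1}^s\dim S^{F(T_{u_i})}.$$
*Here $u_1,\dots,u_s$ are the vertices outside $E$ with parent in $E$, and $M$ is the number of $(a/2)$-parking functions on $E$.*

For paths, (a) is the nonzero case of [CP, Theorem 2.4]. Part (b) sharpens the other case: the order of vanishing is the number of initial even entries of the sequence.

The signed parking sum also computes the full character. For ribbons, such identities go back to [PP].

**Theorem 5.** *Given a tree system, let $F$ be obtained from $T$ by attaching $m_v$ pendant edges at each $v$. Color the vertices of even depth white and the others black. The Frobenius characteristic of $S^F$ is*
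$$s_F=\sum_{\alpha:\,D(\alpha)=\varnothing}\operatorname{sgn}(\alpha)\prod_{v\in T\text{ white}}h_{\alpha_v}\prod_{v\in T\text{ black}}e_{\alpha_v}.$$

## 3. Proof of Theorem 1

Assume first that $d$ is integral.

**Step 1: partial fractions.** The edges and private elements of $T_v$ number $n_v$. Let $f_v(x)$ count the assignments of nonnegative integers to them that satisfy all constraints indexed by $T_v$, when the edge above $v$ has value $x$. At the root, this means that $d_o$ is lowered by $x$. Put $\Phi_v(z)=\sum_{x\ge0}f_v(x)z^x$. We want $\Phi_o(0)$.

Adding a slack variable to the constraint at $v$ gives
$$f_v(x)=[y^{d_v-x}]\ (1-y)^{-m_v-1}\prod_{u\in\operatorname{ch}(v)}\Phi_u(y).$$
For a rational function $R$, let $[R]_+$ be its polynomial part and $\pi R$ its principal part at $z=1$. Expanding at infinity, the last formula becomes
$$\Phi_v(z)=\Bigl[z^{d_v}(1-1/z)^{-m_v-1}\prod_{u\in\operatorname{ch}(v)}\Phi_u(1/z)\Bigr]_+ .\tag{4}$$

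Define recursively
$$R_v^U(z)=z^{d_v}(1-1/z)^{-m_v-1}\prod_{u\in\operatorname{ch}(v)\cap U}R_u^U(1/z)\prod_{u\in\operatorname{ch}(v)\setminus U}(-\pi R_u^U)(1/z).\tag{5}$$
Both $R_v^U$ and $r_v^U$ depend only on $U\cap(T_v\setminus\{v\})$. The only possible poles of $R_v^U$ are $0,1,\infty$. A principal part at $1$ is bounded near $0$ and near $\infty$. Induction using (5) therefore gives
$$R_v^U=O\bigl(z^{r_v^U+1}\bigr)\ \ (z\to0),\qquad R_v^U=O\bigl(z^{r_v^U-|\operatorname{ch}(v)\cap U|}\bigr)\ \ (z\to\infty).\tag{6}$$

If $r_v^U<0$, then $R_v^U$ vanishes at infinity, so $[R_v^U]_+=0$. If $r_v^U\ge0$, it has no pole at $0$, so $[R_v^U]_+=R_v^U-\pi R_v^U$. Expanding the product in (4), we obtain by induction
$$\Phi_v=\sum_U\bigl(R_v^U-\pi R_v^U\bigr),\tag{7}$$
summed over the $U\subseteq T_v\setminus\{v\}$ with $r_u^U\ge0$ for all $u\in T_v$. For admissible $U$, (6) gives $R_o^U(0)=0$. Hence
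$$|Q(d)\cap\mathbb Z^N|=-\sum_{U\text{ admissible}}(\pi R_o^U)(0).\tag{8}$$

**Step 2: the parking conditions.** Fix $U$ and omit it from the notation. We use a substitution of the kind used for Kostant partition functions in [BV, BDV]:
$$\widehat R_v(t)=\frac1{1-t}R_v\Bigl(\frac1{1-t}\Bigr)\ \text{ if }\varepsilon_v=1,\qquad \widehat R_v(t)=R_v(1-t)\ \text{ if }\varepsilon_v=-1.$$
For $j\ge1$, these two operations send $(z-1)^{-j}$ to $(1-t)^{j-1}t^{-j}$ and to $(-t)^{-j}$, respectively. Both images contain only negative powers of $t$. Functions regular at $z=1$ become regular at $t=0$. So $\pi R_v$ is sent to $[\widehat R_v]_{<0}$, the negative part of the Laurent expansion at $t=0$.

Checking on each $(z-1)^{-j}$, where both sides equal $(-1)^{j-1}$, also gives
$$-(\pi R_o)(0)=[t^{-1}]\widehat R_o.\tag{9}$$

Let $W_v(t)=\sum_{j\ge0}\varepsilon_v^jw_v(j)t^j$. This equals $(1-t)^{-d_v-1}$ if $\varepsilon_v=1$, and $(1-t)^{d_v+|C_v|}$ if $\varepsilon_v=-1$. In the second case $v\ne o$, so $|C_v|=m_v+1+|\operatorname{ch}(v)|$. In both cases (5) becomes
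$$\widehat R_v=(\varepsilon_vt)^{-m_v-1}W_v(t)\prod_{u\in\operatorname{ch}(v)\cap U}\widehat R_u\prod_{u\in\operatorname{ch}(v)\setminus U}\bigl(-[\widehat R_u]_{<0}\bigr).$$

Expand this recursion, choosing the term of degree $\alpha_v$ from each $W_v$. Since $\sum_{u\in T_v}(m_u+1)=n_v+1$, the resulting term of $\widehat R_v$ has exponent $\alpha(T_v)-n_v-1$.

For a nonroot vertex $v\notin U$, the truncation keeps this term exactly when $\alpha(T_v)\le n_v$. Extracting $t^{-1}$ at the root imposes $\alpha(T)=n$. The surviving vectors $\alpha$ are therefore the contents with $D(\alpha)\subseteq U$.

The sign of such a term is $(-1)^{|T|-1-|U|}\prod_v\varepsilon_v^{m_v+1+\alpha_v}$. Since
$$\prod_v\varepsilon_v^{|\operatorname{ch}(v)|}=\prod_{u\ne o}(-\varepsilon_u)=(-1)^{|T|-1}\prod_v\varepsilon_v,$$
this sign is $(-1)^{|U|}\operatorname{sgn}\alpha$. Thus
$$[t^{-1}]\widehat R_o=(-1)^{|U|}\sum_{\alpha:\,D(\alpha)\subseteq U}\operatorname{sgn}(\alpha)\prod_vw_v(\alpha_v).$$
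Together with (8) and (9), this proves (3).

**Step 3: volume.** For positive integers $s$ we have $\mu_{sd}=\mu_d$. Apply (3) to $sd$, divide by $s^n$, and let $s\to\infty$. This proves (2) for integral $d$, and by homogeneity for rational $d$.

The $r_v^U$ are finitely many linear forms in $d$ with integer coefficients. Every real $d\ge0$ is a limit of nonnegative rational vectors at which these forms have the same signs as at $d$, including the same zeros. Continuity of $V$ gives (2) in general.

**Step 4: increasing bounds.** Suppose $d$ is integral and weakly increases away from the root. We claim that (7) holds with the single term $U=\varnothing$. If this is true for the children of $v$, expanding (4) produces only sets $U\subseteq\operatorname{ch}(v)$. For a nonempty such set,
$$r_v^U-|U|=d_v-\sum_{u\in U}(d_u+1)<0,$$
so $[R_v^U]_+=0$ by (6). This proves the claim. Step 2, followed by scaling and continuity, gives the last assertion. ∎

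## 4. Proof of Theorem 2

Encode $U\supseteq D$ by its complement $1=i_0<\dots<i_{s-1}$ in $\{1,\dots,k\}$, and put $i_s=k+1$. Then $|U|=k-s$, and no $i_l$ lies in $D$. For $i_{l-1}\le v<i_l$,
$$r_v^U=d_v-d_{v+1}+\dots+(-1)^{i_l-1-v}d_{i_l-1}.$$
So $U$ is admissible exactly when $i_{l-1}>L(i_l)$ for every $l$.

Let $g(j)$ be the sum of $(-1)^s$ over sequences $1=i_0<\dots<i_s=j$ that avoid $D$ and satisfy these inequalities. Then $\mu_d(D)=(-1)^kg(k+1)$. We have $g(1)=1$ and $g(j)=0$ for $j\in D$.

Put $H(j)=\sum_{i\le j}g(i)$, so that $H(0)=0$ and $H(1)=1$. For $j\ge2$ with $j\notin D$, removing the last term of a sequence gives
$$g(j)=-\sum_{L(j)<i<j}g(i)=H(L(j))-H(j-1).\tag{10}$$
Hence $H(j)=H(L(j))$ for these $j$, while $H(j)=H(j-1)$ for $j\in D$. Thus $H=G$ on $\{0,\dots,k\}$, and (10) at $j=k+1$ gives the formula. By its recursion, $G$ takes only the values $0$ and $1$. ∎

## 5. Proof of Theorem 3

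Write $\partial_i=\partial/\partial d_i$. Multiplicity-free polynomials are closed under differentiation, setting a variable to zero, and products in disjoint sets of variables. The function $\mu_d$ is locally constant off finitely many hyperplanes. So sufficiency in parts 1 and 2 follows from Theorems 1 and 2.

In any family, call an element *private* if it lies in only one set. Suppose $C_k$ has $m$ private elements, and let $B$ be the set of its other elements. Let $Q'$ and $V'$ be the polytope and volume for $C_1,\dots,C_{k-1}$. Then
$$V(d)=\int_{x\in Q',\ x(B)\le d_k}\frac{(d_k-x(B))^m}{m!}\,dx.\tag{11}$$
When $d_k>d_1+\dots+d_{k-1}$, the condition $x(B)\le d_k$ is automatic, so $\partial_k^mV=V'$. If $m\ge1$, then $\partial_kV$ is the volume for the family with one private element of $C_k$ removed.

It follows that (A) survives deleting any set or any private element, and that (M) survives deleting $C_k$.

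### Necessity in part 1

Assume (A). We rule out five configurations in turn. In each we delete sets and private elements to reach a small family. We then find an open region in which, wherever its volume is locally polynomial, some derivative of top order lies outside $\{0,\pm1\}$.

**(i) Two sets share $r\ge2$ elements.** Neither contains the other, so we can reduce to $|C_1|=r$ and $C_2=C_1\sqcup\{p\}$. For $d_1<d_2$,
$$V=\int_0^{d_1}\frac{s^{r-1}}{(r-1)!}(d_2-s)\,ds,\qquad\partial_1^{r+1}V=-r.$$

**(ii) Three sets share an element $p$.** By (i), we can reduce to $\{p\},\{p,p'\},\{p,p''\}$. For $d_1<d_2,d_3$,
$$V=\int_0^{d_1}(d_2-s)(d_3-s)\,ds,\qquad\partial_1^3V=2.$$

The nonprivate elements are therefore the edges of a simple graph $\Gamma$ on $\{1,\dots,k\}$. If $\Gamma$ has a cycle, take a shortest one. We reduce to the constraints $x_i+x_{i+1}\le d_i$ for $1\le i\le\ell$, where $x_{\ell+1}=x_1$. Put $y_i=x_i+x_{i+1}$.

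**(iii) The length $\ell$ is odd.** The map $x\mapsto y$ has determinant $2$. The image $K$ of the nonnegative orthant contains a neighborhood of $(2,\dots,2)$. Since $V=\frac12\operatorname{vol}\{y\in K:y\le d\}$, near that point we get $\partial_1\cdots\partial_\ell V=\frac12$.

**(iv) The length $\ell\ge4$ is even.** Let $J=\{1,3,4,\dots,\ell-1\}$. The change of coordinates to $x_2$, $x_3$, $(y_i)_{i\in J}$ preserves volume. Thus $V$ is the integral, over $y_i\le d_i$ for $i\in J$, of the area $A$ of a slice in the $(x_2,x_3)$-plane.

Work near $y_i=d_i=2$ for $i\in J$ and $d_2=d_\ell=3$. The conditions $x_3,\dots,x_\ell\ge0$ have the form $\lambda\le x_3\le\lambda'$, and $x_\ell=\lambda''-x_3$. Here $\lambda,\lambda',\lambda''$ are continuous functions of $y_3,\dots,y_{\ell-1}$ alone, with values near $0,2,2$. The remaining conditions are
$$0\le x_2\le y_1,\qquad y_1+\lambda''-d_\ell\le x_2+x_3\le d_2.$$
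The slice is a rectangle with two opposite corners cut off, so
$$A=y_1(\lambda'-\lambda)-\tfrac12(y_1+\lambda'-d_2)^2-\tfrac12(y_1+\lambda''-d_\ell-\lambda)^2.$$
The derivative $\bigl(\prod_{i\in J}\partial_i\bigr)V$ equals $A$ at $y_i=d_i$. Applying $\partial_1^2$ gives a derivative of order $\ell$ equal to $-2$.

Hence $\Gamma$ is a forest.

**(v) A vertex of $\Gamma$ has degree at least three.** Reduce to $x_1+x_2+x_3\le d_0$ and $x_i\le d_i$ for $i=1,2,3$. Near $(d_0,d_1,d_2,d_3)=(3,2,2,2)$,
$$6V=d_0^3-\sum_{i=1}^3(d_0-d_i)^3,\qquad \partial_0^3V=-2.$$

So every component of $\Gamma$ is a path.

### Necessity in part 2

Assume (M). By induction on $k$, the sets $C_1,\dots,C_{k-1}$ form a union of tree systems of the stated kind. We must show that $B$ is empty or is a single private element of this smaller family. Suppose $B\neq\varnothing$.

*The set $B$ lies in one earlier set.* Fix $0<d_1<\dots<d_{k-1}<2d_1$. Since $V$ is polynomial in $d_k>d_{k-1}$, formula (11) holds on this whole range with the condition $x(B)\le d_k$ dropped. The integrand is nonzero and of constant sign where $x(B)>d_k$. As $Q'$ is the closure of its interior, it follows that $x(B)\le d_k$ on all of $Q'$.

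Take $d_k<2d_1$. Suppose two elements of $B$ lie in no common earlier set. Giving both the value $d_1$, and all other elements the value $0$, yields a point of $Q'$ with $x(B)>d_k$. This is impossible, so any two elements of $B$ lie in a common earlier set. A forest has no triangle, so $B\subseteq C_j$ for some $j<k$.

Since no set contains another, $m\ge1$ and $B\ne C_j$. Apply $\partial_k^{m-1}$ to the polynomial $V$ and set $d_k=0$. This shows that $\int_{Q'}x(B)\,dx$ is multiplicity-free.

*Computing one coefficient.* Let $T$ be the tree containing $j$, with root $o$ and polytope $Q_T$. For a function $f$ such that $\int_{Q_T}f$ is polynomial in $d$ on our cone, let $\langle f\rangle$ be the coefficient of $d_o^{\,n_o+1}/(n_o+1)!$ in that polynomial. Put $\sigma=\prod_{v\in T}\varepsilon_v^{\gamma_v}$.

Let $\xi_v=d_v-x(C_v)$ be the slack at $v$. Its integral is the volume of the tree system with $m_v$ increased by one. The last assertion of Theorem 1 therefore gives $\langle\xi_v\rangle=\sigma\varepsilon_v$. Exchanging a private coordinate $x_p$ of $v$ with $\xi_v$ preserves $Q_T$ and volume, so $\langle x_p\rangle=\sigma\varepsilon_v$ too.

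For $v\ne o$, let $x_v$ be the coordinate of the edge above $v$. We have
$$x_v=d_v-\xi_v-\sum_{p\text{ private to }v}x_p-\sum_{u\in\operatorname{ch}(v)}x_u,\qquad\langle d_v\rangle=0.$$
By induction from the leaves, $\int_{Q_T}x_v$ is polynomial and $\langle x_v\rangle=-\sigma\varepsilon_v(n_v+1)$.

Thus, for $p\in C_j$, the weight $\sigma\varepsilon_j\langle x_p\rangle$ equals

* $1$ if $p$ is private;
* $n_u+1$ if $p$ is the edge to a child $u$;
* $-(n_j+1)$ if $p$ is the edge above $j$.

The positive weights sum to $n_j$. Also $n_u+1\ge2$, because $C_u\not\subseteq C_j$.

The integral $\int_{Q'}x(B)$ is $\int_{Q_T}x(B)$ times the volumes of the other components. These volumes are nonzero multiplicity-free polynomials in other variables. Hence the total weight of $B$ lies in $\{0,\pm1\}$.

If $B$ contained the edge above $j$, its weight would be at most $-2$, since $B\ne C_j$. So all elements of $B$ have positive weight, and $B$ is a single private element.

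### Part 3

Under (A) or (M), the maximal chains form a union of tree systems. Suppose a maximal chain $C$ has three nonprivate elements $p_1<p_2<p_3$. Choose $y\notin C$ in the other maximal chain through $p_2$. One of $\{p_1,p_2,y\}$ and $\{y,p_2,p_3\}$ is a chain. It extends to a maximal chain different from $C$ that shares two elements with $C$, which is impossible.

So all the trees are paths. A path system in which no set contains another is the family of maximal chains of a ribbon: make the shared elements alternately peaks and valleys. The maximal chains of a poset and its comparability graph determine each other. Parts 1 and 2 now give all the equivalences. ∎

## 6. Proofs of Theorems 4 and 5

A properly two-colored forest $F$ with $n$ edges defines a diagram with a row for each white vertex, a column for each black vertex, and a box for each edge. Let $S^F$ be the complex Specht module of this diagram, and $s_F$ its Frobenius characteristic. Then $s_F$ is multiplicative over components. A star gives $h_n$ if its center is white and $e_n$ if it is black. We use two results of Liu [L, Section 3].

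* **(L1)** $\dim S^F$ is $n!$ times the volume of the matching polytope $\{x\ge0:\sum_{e\ni v}x_e\le1\text{ for all }v\}$.
* **(L2)** Let $pv$ be an edge of a forest $H$. Form $H_p$ and $H_v$ by adding a pendant edge at $p$ and at $v$, respectively. Form $H_0$ by deleting $pv$ and adding both pendant edges. Then $s_{H_p}+s_{H_v}=s_{H_0}$.

**Proof of Theorem 4.** By definition,
$$I(q)=n!\sum_{D(\alpha)=\varnothing}\frac{c^\alpha}{\alpha!},\qquad c_v=q^{a_v^-}+q^{a_v^-+1}+\dots+q^{a_v-1}.$$

(a) At $q=-1$, we have $c_v=0$ if $a_v\equiv a_v^-\pmod2$, and $c_v=(-1)^{a_v-1}$ otherwise. So only contents supported on the top vertices of the contracted classes contribute.

When $\alpha_v=0$, the parking inequality at $v$ follows from those at its children. The contributing contents are therefore exactly the parking contents of $\bar T$. The weights are the depth signs $\varepsilon_v$ of $\bar T$.

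Apply the last assertion of Theorem 1 to $\bar T$ with all $d_v=1$. It gives $I(-1)=(-1)^{\sum_v\gamma_v(a_v-1)}n!V$. The polytope is the matching polytope of $F(T)$, which has positive volume. Now use (L1).

(b) For $v\in E$, the ratio $c_v/(1+q)$ tends to $(a_v-a_v^-)/2$ as $q\to-1$. Every parking content has $\alpha(E)\ge\nu$, with equality exactly when $\alpha(T_{u_i})=n_{u_i}$ for all $i$. Only the equality cases contribute to the limit.

Such a content is an independent choice of parking contents on $E$ and on each $T_{u_i}$, so the sum factors. The factor for $E$ is $M/\nu!$, and $M>0$. Each $a_{u_i}$ is odd and $c_{u_i}(-1)=1$, so (a) evaluates the remaining factors and shows that they are nonzero. ∎

**Proof of Theorem 5.** We follow the reduction Liu uses to characterize $s_F$. Induct on $|T|$. If $|T|=1$, both sides are $h_n$. Otherwise fix a nonroot leaf $v$ of $T$, with parent $p$, and induct on $\ell=m_v$.

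If $\ell=0$, then $\alpha_v=0$ in every term. Deleting $v$ and increasing $m_p$ by one changes neither side.

Let $\ell\ge1$. Obtain $F'$ from $F$ by moving one pendant edge from $v$ to $p$. Let $F''$ be the tree associated with $T\setminus\{v\}$, with $m_p$ increased by one. By (L2),
$$s_F+s_{F'}=g_\ell\,s_{F''},$$
where $g_\ell$ is $h_\ell$ or $e_\ell$ according to the color of $v$.

The proposed sums obey the same relation. The sum for $F$ requires $\alpha_v\le\ell$, and the sum for $F'$ requires $\alpha_v\le\ell-1$. Their other conditions agree, and their signs are opposite. Adding them leaves the terms with $\alpha_v=\ell$, which form $g_\ell$ times the sum for $F''$. The induction hypothesis applies to $F'$ and $F''$, and the result follows. ∎
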